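\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\ta}{\widetilde a}
\newcommand{\tb}{\widetilde b}
\newcommand{\teta}{\widetilde\eta}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\Gh}{\widehat G}

\title{The modular connection constant on the torus\\ from Hamilton's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isomonodromic tau function of the one-punctured torus and its modular transform are related by a connection constant, which Del Monte, Desiraju and Gavrylenko expressed through Barnes $G$-functions. We give a short, self-contained proof of their formula. Hamilton's equations and the traces of the monodromy determine the constant up to a function of the mass, and the solution $Q=(\tau+1)/4$ determines that function. The proof uses no Fredholm determinant and no connection matrix at the puncture. It also fixes the numerical factor that the original definition leaves free.
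\end{abstract}

\section{Introduction}

The tau function of an isomonodromic system is defined by its logarithmic time derivative, hence only up to a factor depending on the monodromy. This factor can be fixed at any one critical point, and the connection problem asks for the ratio of two such normalisations. The first case to be solved came from the Ising model \cite{Tracy}. For generic solutions of Painlev\'e VI, the answer was conjectured in \cite{ILT} using conformal blocks. It was proved in \cite{ILP} by extending the differential of the tau function to the monodromy data.

On the one-punctured torus the time is the modulus $\tau$, and the critical points $i\infty$ and $0$ are exchanged by $\tau\mapsto-1/\tau$. The connection constant was found by Del Monte, Desiraju and Gavrylenko \cite[Theorem 2]{DDG25}. Their proof, the only one we know of, starts from a formula for the monodromy derivatives of the tau function \cite{DDG22}, itself derived from a Fredholm determinant \cite{DDG20}. They solve the hypergeometric systems of two trinions, continue each solution to its three singular points, match the two solutions at the puncture, and integrate the resulting one-form.

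In this paper we show that most of this can be omitted. By Hamilton's equations, the logarithmic differential of the connection constant is an explicit term plus $m\,\dd\gamma$, where $m$ is the mass. The function $\gamma$ is what the matching at the puncture computes. Its value is not needed, because a function whose differential has the form $m\,\dd\chi$ depends on $m$ alone. It is therefore enough to check the formula modulo such terms, and then to test it on one solution for each $m$. The solution $Q=(\tau+1)/4$ is its own modular transform up to a shift, so its connection constant can be read off at $\tau=i$.

The closest precedent for this strategy is the work of Iorgov, Lisovyy, Tamarin and Zhuravlov on Painlev\'e II \cite{ILTZ}. They use the structure of the extended differential to determine connection constants up to functions of the parameter, and fix some of these functions with a symmetric solution. Normalisation at a fixed point of a symmetry appears earlier in \cite{LR}. The use of Hamilton's equations to obtain monodromy derivatives is taken from Its and Prokhorov \cite{IP}; see \cite{BGG,Dornic} for the action in the elliptic setting. The statements of Propositions \ref{prop:mon} and \ref{prop:rel} below are known from \cite[Appendix D]{BDGT} and \cite{DDG25}, and we prove both here. We do not revisit the applications to conformal blocks given in \cite{DDG25}.

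\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:setup} fixes the notation and states the formula. Section \ref{sec:pants} describes the solutions at the two critical points and relates the two sets of coordinates. The formula is proved in Section \ref{sec:const}. In Section \ref{sec:forms} we deduce it in the form stated in \cite{DDG25}, as an identity of one-forms for all generic monodromy data.

\section{Setup and overview of the results}\label{sec:setup}

Let $\theta_1(z)=\theta_1(z|\tau)$ be the odd Jacobi theta function, with zeros at $\Z+\tau\Z$. Put
\begin{equation}\label{eq:Vphi}
V(u)=-\partial_u^2\log\theta_1(u)=\sum_{n\in\Z}\frac{\pi^2}{\sin^2\pi(u+n\tau)},
\qquad
\phi(u,z)=\frac{\theta_1'(0)\,\theta_1(z+u)}{\theta_1(z)\,\theta_1(u)} .
\end{equation}
In the notation of \cite{DDG25}, $V=\wp+2\eta_1$ and $\phi(u,z)=x(u,-z)$. The non-autonomous elliptic Calogero--Moser system and its tau function are defined by
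\begin{equation}\label{eq:CM}
2\pi i\,\partial_\tau Q=P,\qquad
2\pi i\,\partial_\tau P=m^2V'(2Q),\qquad
2\pi i\,\partial_\tau\log\T=H:=P^2-m^2V(2Q).
\end{equation}
The first two equations are the compatibility condition \cite{Takasaki,BDGT} of $\partial_zY=YL_z$ and $2\pi i\,\partial_\tau Y=YL_\tau$, where
\begin{equation}\label{eq:Lax}
L_z=\begin{pmatrix}P&-m\phi(2Q,z)\\ m\phi(2Q,-z)&-P\end{pmatrix},\qquad
L_\tau=-m\begin{pmatrix}0&\partial_u\phi(2Q,z)\\ \partial_u\phi(2Q,-z)&0\end{pmatrix}.
\end{equation}
We take $\tau\in i\mathbb{R}_{>0}$ and the base point $z_0=-(1+\tau)/2$. Continuation along straight segments defines the monodromy matrices
\begin{equation}\label{eq:mon}
Y(z_0+1)=M_AY(z_0),\qquad Y(z_0+\tau)=M_BY(z_0)\,e^{2\pi iQ\sigma_3}.
\end{equation}
They lie in $SL_2(\C)$, do not depend on $\tau$, and their commutator has trace $2\cos2\pi m$.

Write $s(x)=\sin\pi x$. In a basis where $M_A=e^{2\pi ia\sigma_3}$, the trace of the commutator fixes the product of the diagonal entries $\alpha,\beta$ of $M_B$, so that
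\begin{equation}\label{eq:coord}
\alpha=e^{-2\pi ib}\,\frac{s(2a-m)}{s(2a)},\qquad \beta=e^{2\pi ib}\,\frac{s(2a+m)}{s(2a)}
\end{equation}
for some $b$. We call $(a,b)$ \emph{coordinates} of the pair $(M_A,M_B)$. \emph{Dual coordinates} $(\ta,\tb)$ are coordinates of $(M_B^{-1},M_A)$. The variables of \cite{DDG25} are $\nu=4\pi b$ and $\wt\nu=4\pi\tb$. Monodromy data are always assumed generic:
\begin{equation}\label{eq:generic}
2m,\quad 2a,\quad 2\ta,\quad 2a\pm m,\quad 2\ta\pm m\ \notin\ \Z .
\end{equation}
Let $\Sigma\subset\C^5$ be the set of all $(a,b,\ta,\tb,m)$ arising in this way.

\subsubsection*{The connection constant}

A solution with $0<\Re a<\frac12$ has a tau function $\T^A$ normalised by $\T^A\sim e^{2\pi ia^2\tau}$ as $\tau\to i\infty$. Put $\ttau=-1/\tau$, with $\arg\ttau=\pi/2$. Then $\wt Q(\ttau)=-Q(\tau)/\tau$ is again a solution. If $\wt\T$ is its tau function, normalised in the same way as $\ttau\to i\infty$, then
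\begin{equation}\label{eq:TB}
\T^B(\tau):=\ttau^{\,m^2}\,e^{2\pi iQ^2/\tau}\,\wt\T(\ttau)
\end{equation}
is a second tau function of $Q$. These facts are checked in Section \ref{sec:pants}. The connection constant is the ratio $\T^A/\T^B$, continued analytically in the monodromy data.

Let $G$ be the Barnes function and $\Gh(x)=G(1+x)/G(1-x)$. Put
\begin{equation}\label{eq:u}
u_1=a-\tfrac m2+\tb,\qquad u_2=a-\tfrac m2-\tb,\qquad u_3=a+\tfrac m2+\tb,\qquad u_4=a+\tfrac m2-\tb .
\end{equation}
The expression found in \cite{DDG25} is
\begin{gather}
\Upsilon_S:=\frac{N(a)}{N(\ta)}\,\widehat\Upsilon_S,\qquad
N(a):=\frac{G(1+2a)\,G(1-2a)}{G(1-m+2a)\,G(1-m-2a)},\label{eq:Ups}\\
\widehat\Upsilon_S:=e^{4\pi i\ta\tb}\;\frac{\Gh(u_1)\,\Gh(u_2)}{\Gh(u_3)\,\Gh(u_4)}\;\frac{(2\pi)^m\,\Gh(m)}{e^{i\pi m^2/2}} .\label{eq:Upshat}
\end{gather}
Theorem \ref{thm:main} states that $\T^A/\T^B=\Upsilon_S$. In \cite{DDG25} the ratio is specified, up to a numerical factor, by its logarithmic differential $\omega^B_{3pt}-\omega^A_{3pt}$, a difference of one-forms attached to two trinions. Theorem \ref{thm:forms} states that this difference equals $\dd\log\Upsilon_S$ on all of $\Sigma$.

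\section{Pants decompositions and monodromy coordinates}\label{sec:pants}

\subsection{The $A$-pants limit}

We call a quantity \emph{exponentially small} if it is $O(e^{-c|\tau|})$ as $\tau\to i\infty$ for some $c>0$, locally uniformly in the parameters. If it is holomorphic in the parameters, its derivatives with respect to them are exponentially small too, by Cauchy's estimates.

\begin{proposition}\label{prop:asy}
Let $0<\Re a<\frac12$ and $\eta,m\in\C$. For large $|\tau|$ there is a unique solution of \eqref{eq:CM} with $Q-a\tau\to\eta$. It is holomorphic in $(a,\eta,m)$, and $Q-a\tau-\eta$, $P-2\pi ia$ and $V(2Q)$ are exponentially small. Moreover, $(a,\eta,m)$ are local coordinates on the space of initial data $(Q,P,m)$.
\end{proposition}

\begin{proof}
By the series \eqref{eq:Vphi}, the values of $V,V',V''$ at $2(a\tau+\eta+r)$ are exponentially small, uniformly for $|r|\le1$. The conditions on $r=Q-a\tau-\eta$ are therefore equivalent to
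\[
r(\tau)=\frac{m^2}{(2\pi i)^2}\int_\tau^{i\infty}(t-\tau)\,V'\bigl(2at+2\eta+2r(t)\,\big|\,t\bigr)\,\dd t .
\]
For large $T$, the right side is a contraction of the unit ball of bounded continuous functions on $i[T,\infty)$. This gives existence, uniqueness, holomorphy and the estimates. Finally, the Jacobian $\partial_\eta Q\,\partial_aP-\partial_aQ\,\partial_\eta P$ tends to $2\pi i\neq0$.
\end{proof}

In particular $H-(2\pi ia)^2$ is exponentially small. So there is a unique tau function $\T^A$ for which $\log\T^A-2\pi ia^2\tau$ is exponentially small.

\begin{proposition}\label{prop:mon}
The monodromy of this solution has coordinates $(a,b)$, where
\begin{equation}\label{eq:R}
e^{2\pi i(\eta-b)}=R(a):=\frac{\Gamma(1-2a)\,\Gamma(2a-m)}{\Gamma(2a)\,\Gamma(1-2a-m)} .
\end{equation}
\end{proposition}

\begin{proof}
For $0<\Im u<\Im\tau$ we have Kronecker's series
\begin{equation}\label{eq:Kron}
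\phi(u,z)=2\pi i\sum_{n\in\Z}\frac{e^{2\pi inu}}{e^{2\pi i(z+n\tau)}-1},
\end{equation}
since both sides have the same poles, residues and multipliers in $z$. Hence
\[
e^{4\pi iaz}\phi(2Q,z)=\sum_{n\in\Z}e^{4\pi in(Q-a\tau)}f(z+n\tau),\qquad f(z):=\frac{2\pi i\,e^{4\pi iaz}}{e^{2\pi iz}-1}.
\]
The function $f$ decays exponentially as $\Im z\to\pm\infty$, and $Q-a\tau$ is bounded. So the sum over $n\ne0$ is exponentially small, uniformly on the rectangle $|\Re z|\le\frac12$, $|\Im z|\le\frac12|\tau|$. On this rectangle $\Psi:=Ye^{-2\pi iaz\sigma_3}$ therefore satisfies
\begin{equation}\label{eq:Psi}
\Psi^{-1}\partial_z\Psi=m\begin{pmatrix}0&-f(z)\\ f(-z)&0\end{pmatrix}+\text{exponentially small},
\end{equation}
and \eqref{eq:mon} becomes
\begin{equation}\label{eq:monPsi}
M_A\Psi(z_0)=\Psi(z_0+1)\,e^{2\pi ia\sigma_3},\qquad
M_B\Psi(z_0)=\Psi(z_0+\tau)\,e^{2\pi i(a\tau-Q)\sigma_3}.
\end{equation}
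The right side of \eqref{eq:Psi} tends to zero on the bottom edge of the rectangle. On the left edge it converges in $L^1$ to its first term. Thus $M_A$ and $M_B$, conjugated by $\Psi(z_0)$, tend to $e^{2\pi ia\sigma_3}$ and $We^{-2\pi i\eta\sigma_3}$. Here $W$ is the value at $-\frac12+i\infty$ of the solution of the limiting system that equals the identity at $-\frac12-i\infty$. Coordinates are determined by the traces of $M_A$, $M_B$ and $M_AM_B$, so we may compute them in this limit, and only the diagonal of $W$ is needed.

The limiting system is the classical two-level problem of Rosen and Zener \cite{RZ}. In the variable $x=(1-e^{2\pi iz})^{-1}\in(0,1)$, a row $(\psi_1,\psi_2)$ of a solution satisfies
\[
x\,\psi_1'=me^{-4\pi iaz}\psi_2,\qquad (x-1)\,\psi_2'=me^{4\pi iaz}\psi_1,\qquad 2\pi i\,\dd z=\frac{\dd x}{x(x-1)} .
\]
Elimination gives $x(1-x)\psi_j''+(c_j-x)\psi_j'+m^2\psi_j=0$, with $c_1=1-2a$ and $c_2=2a$. If $\psi_j={}_2F_1(m,-m;c_j;x)$, the other component is $O(x^{\Re c_j})$ as $x\to0$. So this is the $j$th row of the normalised solution, and Gauss's sum at $x=1$ gives
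\[
W_{jj}=\frac{\Gamma(c_j)^2}{\Gamma(c_j-m)\,\Gamma(c_j+m)} .
\]
By the reflection formula, $W_{11}=R\,s(2a-m)/s(2a)$ and $W_{22}=R^{-1}s(2a+m)/s(2a)$. Comparing $We^{-2\pi i\eta\sigma_3}$ with \eqref{eq:coord} gives \eqref{eq:R}.
\end{proof}

\subsection{The $B$-pants limit}\label{sec:B}

The limit $\tau\to0$ reduces to the previous one by modular symmetry \cite{Manin}. Jacobi's identity $\theta_1(u\ttau|\ttau)=C(\tau)\,e^{i\pi u^2/\tau}\theta_1(u|\tau)$ gives
\[
V(u\ttau|\ttau)=\tau^2V(u|\tau)-2\pi i\tau,\qquad
\phi(u\ttau,z\ttau|\ttau)=-\tau e^{2\pi iuz/\tau}\phi(u,z|\tau).
\]
By the first relation, $\wt Q=-Q/\tau$ and $\wt P=2\pi iQ-\tau P$ solve \eqref{eq:CM} in the time $\ttau$, and
\[
\partial_\tau\log\wt\T=\frac{\wt H}{2\pi i\tau^2}
=\frac{H}{2\pi i}-\partial_\tau\frac{2\pi iQ^2}{\tau}+\frac{m^2}{\tau}.
\]
Thus $\T^A/\T^B$ does not depend on $\tau$. By the second relation,
\begin{equation}\label{eq:Yt}
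\wt Y(\wt z):=Y(z)\,e^{-2\pi iQz\sigma_3/\tau},\qquad \wt z:=z\ttau,
\end{equation}
solves the $\wt z$-equation associated with $\wt Q$. The shifts of $\wt z$ by $1$ and $\ttau$ are the shifts of $z$ by $-\tau$ and $1$, so $\wt Y$ has monodromy $(M_B^{-1},M_A)$. Consequently, if $\wt Q-\ta\ttau\to\teta$ with $0<\Re\ta<\frac12$, Proposition \ref{prop:mon} gives dual coordinates $(\ta,\tb)$ with $e^{2\pi i(\teta-\tb)}=R(\ta)$.

Both limits exist on an open set of solutions. Since $V'=\wp'$ vanishes at half-periods, for every $m$ we have the solution
\begin{equation}\label{eq:Qstar}
Q_*=\frac{\tau+1}4,\qquad \wt Q_*=\frac{\ttau-1}4 .
\end{equation}
It is regular on the whole imaginary half-axis. As $R(\frac14)=1$, its parameters are
\begin{equation}\label{eq:star}
a=\eta=b=\ta=\tfrac14,\qquad \teta=\tb=-\tfrac14 .
\end{equation}
Fix any $m_0\notin\frac12\Z$, and let $U$ be a small polydisc in the variables $(a,\eta,m)$ centred at $(\frac14,\frac14,m_0)$. Apply Proposition \ref{prop:asy} to $Q_*$ and to $\wt Q_*$, and use holomorphic dependence on initial data on the compact interval in between. This shows that the solutions parametrised by $U$ exist on the whole half-axis and have both limits. The parameters $b,\ta,\teta,\tb$, continued from \eqref{eq:star}, are holomorphic on $U$ and satisfy \eqref{eq:generic}.

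\subsection{Comparison of coordinates}

\begin{proposition}\label{prop:rel}
Put $s_j=s(u_j)$. A point satisfying \eqref{eq:generic} lies in $\Sigma$ if and only if all $s_j\ne0$ and
\begin{equation}\label{eq:rel}
e^{2\pi i(b+\ta)}=\frac{s_1}{s_3},\qquad e^{2\pi i(b-\ta)}=\frac{s_2}{s_4}.
\end{equation}
\end{proposition}

\begin{proof}
Take a pair with dual coordinates $(\ta,\tb)$. Thus $M_B=e^{-2\pi i\ta\sigma_3}$, and $M_A$ has diagonal entries $\wt\alpha,\wt\beta$ given by \eqref{eq:coord} with tildes. Collecting powers of $X=e^{2\pi i\ta}$, we find
\[
s(2\ta)\,(\tr M_A-2\cos2\pi a)=-2i\,\bigl(Xs_2s_3-X^{-1}s_1s_4\bigr).
\]
So $M_A$ has eigenvalues $e^{\pm2\pi ia}$ exactly when
\begin{equation}\label{eq:X2}
X^2s_2s_3=s_1s_4 .
\end{equation}
If both sides vanished, one of $m$, $2a\pm m$ would be an integer. Hence \eqref{eq:X2} forces all $s_j\neq0$.

Given \eqref{eq:X2}, the coordinate $b$ is determined modulo $\Z$ by $2i\,s(2a)\beta=e^{2\pi ia}\tr M_B-\tr M_AM_B$. Substituting $\tr M_AM_B=X\tr M_A-2i\,s(2\ta)\wt\alpha$, collecting powers of $X$ and using \eqref{eq:X2}, we get
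\begin{align*}
e^{2\pi ib}s(2a+m)&=s(2a-2\ta)+e^{-2\pi i\tb}s(2\ta-m)
=Xe^{-i\pi u_3}s_2+X^{-1}e^{i\pi u_4}s_1\\
&=X\,\frac{s_2}{s_4}\,\bigl(e^{-i\pi u_3}s_4+e^{i\pi u_4}s_3\bigr)
=X\,\frac{s_2}{s_4}\,s(u_3+u_4).
\end{align*}
Since $u_3+u_4=2a+m$, this is the second relation in \eqref{eq:rel}. Given the second relation, the first is equivalent to \eqref{eq:X2}.
\end{proof}

\section{The connection constant}\label{sec:const}

\begin{theorem}\label{thm:main}
With $\Upsilon_S$ given by \eqref{eq:Ups} and \eqref{eq:Upshat}, we have $\T^A/\T^B=\Upsilon_S$. That is,
\begin{equation}\label{eq:main}
\T^A(\tau)=\Upsilon_S\;\ttau^{\,m^2}\,e^{2\pi iQ^2/\tau}\;\wt\T(\ttau)
\end{equation}
holds on $U$, and hence under every analytic continuation in $\tau$ and in the monodromy data.
\end{theorem}

\begin{proof}
Let $\dd$ be the differential on $U$ at fixed $\tau$. For one-forms on $U$, write $\omega\equiv\omega'$ if $\omega-\omega'=m\,\dd\chi$ for some holomorphic function $\chi$. Since $m\ne0$ on $U$, the differential of any function of $m$ alone is $\equiv0$.

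\medskip\noindent\textbf{1. The differential of $\T^A/\T^B$.}
Let $g$ be the exponentially small solution of $2\pi i\,\partial_\tau g=-2mV$, where $V=V(2Q)$. By \eqref{eq:CM},
\[
2\pi i\,\partial_\tau\bigl(2P\,\dd Q+m\,\dd g\bigr)=m^2\dd V+2P\,\dd P-2m\,\dd(mV)=\dd H .
\]
Hence $\dd\log\T^A-2P\,\dd Q-m\,\dd g$ does not depend on $\tau$. Up to terms vanishing as $\tau\to i\infty$, it equals $4\pi ia\tau\,\dd a-4\pi ia\,(\tau\,\dd a+\dd\eta)$. Therefore
\[
\dd\log\T^A=2P\,\dd Q+m\,\dd g-4\pi ia\,\dd\eta .
\]
The same identity holds with tildes, and $2\wt P\,\dd\wt Q=2P\,\dd Q-\dd(2\pi iQ^2/\tau)$. Subtracting and using \eqref{eq:TB}, we obtain
\begin{equation}\label{eq:dratio}
\dd\log\frac{\T^A}{\T^B}=4\pi i\,(\ta\,\dd\teta-a\,\dd\eta)+m\,\dd\gamma,\qquad
\gamma:=g-\wt g-2m\log\ttau .
\end{equation}

\medskip\noindent\textbf{2. The differential of $\Upsilon_S$.}
The differentiation formula for the Barnes function, which follows from \cite[(5.17.4)]{DLMF}, reads
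\begin{align*}
\dd\log G(1+x)&=x\,\dd\log\Gamma(x)+\bigl(\tfrac12+\tfrac12\log2\pi-x\bigr)\dd x,\\
\dd\log G(1-x)&=-x\,\dd\log\Gamma(1-x)+\bigl(\tfrac12-\tfrac12\log2\pi-x\bigr)\dd x .
\end{align*}
Applying it to the four factors of $N(a)$ and using \eqref{eq:R}, we get
\begin{align*}
\dd\log N(a)&=-2a\,\dd\log R(a)+m\,\dd\log\bigl[\Gamma(2a-m)\Gamma(1-2a-m)\bigr]+(2m+\log2\pi)\,\dd m\\
&\equiv-4\pi ia\,\dd(\eta-b),
\end{align*}
and likewise for $N(\ta)$. It also gives
\begin{equation}\label{eq:dGh}
\dd\log\Gh(x)=\log(2\pi)\,\dd x-x\,\dd\log s(x).
\end{equation}
Apply this to \eqref{eq:Upshat}, and drop $\frac m2\,\dd\log(s_1s_2s_3s_4)$ and the differentials of functions of $m$. By \eqref{eq:rel},
\begin{align*}
\dd\log\widehat\Upsilon_S&\equiv4\pi i\,\dd(\ta\tb)-(a+\tb)\,\dd\log\frac{s_1}{s_3}-(a-\tb)\,\dd\log\frac{s_2}{s_4}\\
&=4\pi i\,\dd(\ta\tb)-2\pi i\,(a+\tb)\,\dd(b+\ta)-2\pi i\,(a-\tb)\,\dd(b-\ta)
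=4\pi i\,(\ta\,\dd\tb-a\,\dd b).
\end{align*}
Altogether, $\dd\log\Upsilon_S\equiv4\pi i\,(\ta\,\dd\teta-a\,\dd\eta)$.

Comparing with \eqref{eq:dratio}, we see that $E:=\T^A/(\Upsilon_S\T^B)$ satisfies $\dd\log E=m\,\dd\chi$ for some $\chi$. Applying $\dd$ gives $\dd m\wedge\dd\chi=0$. So $\chi$, and with it $E$, depends on $m$ only.

\medskip\noindent\textbf{3. Evaluation on $Q_*$.}
The potential $V$ has period $1$, so the two solutions in \eqref{eq:Qstar} have the same Hamiltonian as functions of their times. Hence $\T^A$ and $\wt\T$ are the same function. At $\tau=\ttau=i$ we have $Q_*^2/\tau=\frac18$, and \eqref{eq:TB} gives
\[
\T^A/\T^B=e^{-i\pi/4}\,e^{-i\pi m^2/2}.
\]
On the other hand, at the values \eqref{eq:star},
\[
\Upsilon_S=e^{-i\pi/4}\,e^{-i\pi m^2/2}\,\kappa(m),\qquad
\kappa(m):=\frac{\Gh(-\frac m2)\,\Gh(\frac{1-m}2)}{\Gh(\frac m2)\,\Gh(\frac{1+m}2)}\,(2\pi)^m\,\Gh(m).
\]
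The function $\kappa$ is meromorphic on $\C$, with $\kappa(0)=1$. By \eqref{eq:dGh},
\[
\dd\log\kappa=m\,\dd\log\frac{\sin(\pi m/2)\cos(\pi m/2)}{\sin\pi m}=0 .
\]
Thus $\kappa=1$, and $E=1$ on $U$.
\end{proof}

Equation \eqref{eq:main} is the transformation law of \cite[Theorem 3]{DDG25}, with the constant of integration determined.

\section{The trinion one-forms}\label{sec:forms}

It remains to compare our definition of the connection constant with the one in \cite{DDG25}, which we now recall. The $A$-trinion system is the limit of the $z$-equation as $\tau\to i\infty$:
\[
\partial_zY^A_{3pt}=Y^A_{3pt}L^A_{3pt},\qquad
L^A_{3pt}=2\pi i\begin{pmatrix}a&m/(1-e^{2\pi iz})\\ m/(e^{-2\pi iz}-1)&-a\end{pmatrix}.
\]
Its solution $Y^A_{3pt}$ on the strip $-1<\Re z<0$ is chosen to have the same monodromies as $Y$ under $z\mapsto z+1$. These are $M_A$ below the puncture and $M_BM_AM_B^{-1}$ above it. By \eqref{eq:generic} this pair is irreducible, and hence determined up to conjugacy by its traces. So $Y^A_{3pt}$ exists, is unique up to a scalar, and can be chosen locally holomorphic in the monodromy data.

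Let $M_A=C_-e^{2\pi ia\sigma_3}C_-^{-1}$ and $C_+=M_BC_-$, and write the monodromy around the puncture as $C_0e^{2\pi im\sigma_3}C_0^{-1}$. Define matrices $G^A_\pm$ and $G^A_0$ by
\begin{align*}
Y^A_{3pt}&=C_\pm\,e^{2\pi iaz\sigma_3}\bigl(G^A_\pm+O(e^{\pm2\pi iz})\bigr),&&z\to\pm i\infty,\\
Y^A_{3pt}&=C_0\,(2\pi iz)^{m\sigma_3}\bigl(G^A_0+O(z)\bigr),&&z\to0 .
\end{align*}
The one-form of the $A$-trinion is\footnote{The display in \cite[Theorem 1]{DDG25} carries an additional overall minus sign. We use the sign with which the form is evaluated in the proof of Theorem 2 there, which agrees with \cite[Proposition 1]{DDG22}. Writing $(-e^{-2\pi iz})^{-a\sigma_3}$ for $e^{2\pi iaz\sigma_3}$, as is done in \cite{DDG25}, only rescales the columns of $C_\pm$.}
\begin{equation}\label{eq:omega3}
\omega^A_{3pt}=\tr\sigma_3\Bigl(a\,\dd G^A_+(G^A_+)^{-1}-a\,\dd G^A_-(G^A_-)^{-1}+m\,\dd G^A_0(G^A_0)^{-1}\Bigr).
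\end{equation}
The form $\omega^B_{3pt}$ is built in the same way from $(M_B^{-1},M_A,\ta)$ and the same $C_0$. One uses the variable $\wt z$ and the strip $0<\Re\wt z<1$, which contains the image of $z_0$. The difference $\omega^B_{3pt}-\omega^A_{3pt}$ is unchanged by an overall conjugation and by rescaling the eigenvectors, so it is a holomorphic one-form on $\Sigma$.

\begin{theorem}[{\cite[Theorem 2]{DDG25}}]\label{thm:forms}
On all of $\Sigma$ we have $\omega^B_{3pt}-\omega^A_{3pt}=\dd\log\Upsilon_S$.
\end{theorem}

\begin{proof}
We first identify the left side with \eqref{eq:dratio} on $U$. The term $n=0$ of \eqref{eq:Kron} does not depend on $u$, so $L_\tau$ is exponentially small, locally uniformly in $z$. Hence $Y$ converges as $\tau\to i\infty$, and we may take its limit as $Y^A_{3pt}$.

\medskip\noindent\textbf{1. The ends of the trinion.}
The matrix $L^A_{3pt}$ is upper triangular at $+i\infty$ and lower triangular at $-i\infty$, and so are $G^A_+$ and $G^A_-$ respectively. Only their diagonal parts $D_\pm$ contribute to \eqref{eq:omega3}. Since $0<\Re a<\frac12$, we have $Y^A_{3pt}e^{-2\pi iaz\sigma_3}\to C_\pm D_\pm$ as $z\to\pm i\infty$. The $L^1$ convergence in \eqref{eq:Psi} then gives $\Psi(z_0)\to C_-D_-$ and $\Psi(z_0+\tau)\to C_+D_+$. By \eqref{eq:monPsi}, $D_+=e^{2\pi i\eta\sigma_3}D_-$. So the first two terms of \eqref{eq:omega3} add up to $4\pi ia\,\dd\eta$.

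\medskip\noindent\textbf{2. The puncture.}
Write $Y=C_0(2\pi iz)^{m\sigma_3}(F(\tau)+O(z))$. At $z=0$ the matrix $L_z$ has residue $-m\sigma_1$, and $L_\tau=mV\sigma_1$. Hence $F\sigma_1=-\sigma_3F$ and $2\pi i\,\partial_\tau F=-mV\sigma_3F$. It follows that $F=e^{g\sigma_3/2}G^A_0$.

The matrix $\wt Y$ has constant irreducible monodromy and constant determinant, so it also solves the $\ttau$-equation. Both steps therefore apply to it. By \eqref{eq:Yt}, $\wt F=\ttau^{-m\sigma_3}F$, that is, $G^B_0=e^{\gamma\sigma_3/2}G^A_0$. On $U$ we conclude that
\[
\omega^B_{3pt}-\omega^A_{3pt}=4\pi i\,(\ta\,\dd\teta-a\,\dd\eta)+m\,\dd\gamma,
\]
which equals $\dd\log\Upsilon_S$ by \eqref{eq:dratio} and Theorem \ref{thm:main}.

\medskip\noindent\textbf{3. Continuation to $\Sigma$.}
Equations \eqref{eq:rel} define a covering of the complement of the hyperplanes $u_j\in\Z$ in the space of $(a,\tb,m)$. Its sheets differ by integer shifts of $b+\ta$ and $b-\ta$. Small loops around $u_1=0$ and $u_2=0$ generate all these shifts, so the covering is connected. By Proposition \ref{prop:rel}, $\Sigma$ is the complement of a proper analytic subset in this covering, and is thus a connected complex threefold. The map $U\to\Sigma$ is holomorphic and injective, so its image is open. The identity theorem completes the proof.
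\end{proof}

\end{document}
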